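\documentclass{amsart}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\PP}{\mathbb P}
\newcommand{\CC}{\mathbb C}
\newcommand{\OO}{\mathcal O}

\begin{document}

\title{Slopes of subschemes of small dimension on Fano manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the slope stability of Fano manifolds with respect to
subschemes of arbitrary dimension. A closed subscheme destabilizes a
K\"ahler--Einstein Fano manifold exactly when it is one of the two
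fixed components of a $\CC^*$-action which is free elsewhere. If its
dimension is less than half that of the manifold, it is a linear
subbundle of a projective space bundle, and this bound is sharp.
Without assuming a metric, we show that a Fano manifold
$X\subset\PP^N$ of Picard number $1$ which is covered by lines is
slope stable with respect to every submanifold of dimension $d$ with
$d(d+1)<\dim X$, unless $X$ is a projective space.
\end{abstract}
\maketitle

\section{Introduction}
A Fano manifold $X$ carries a K\"ahler--Einstein metric if and only
if it is K-polystable (\cite{Be}, \cite{CDS}, \cite{Ti}). The slope
stability of Ross and Thomas (\cite{RT06}, \cite{RT07}) is the part
of K-stability which is seen by a single subscheme $Z\subset X$. To
use it one has to know which subschemes can destabilize.

For smooth curves the answer is known. Hwang, Kim, Lee and Park
\cite{HKLP} determined the possible normal bundles, and Fujita
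\cite{F11} then listed the pairs $(X,Z)$. It is also shown in
\cite{HKLP} that a destabilizing submanifold of any dimension is a
Fano manifold, and the study of the higher dimensional ones is
proposed there. Divisors are treated in \cite{F13}, and submanifolds
with trivial normal bundle are covered by a result of Li and Miao
\cite{LM} on Seshadri constants.

In this paper the dimension of $Z$ is not fixed and nothing is
assumed about its normal bundle. The polarization is always $-K_X$.
On a K\"ahler--Einstein manifold no subscheme destabilizes strictly,
and the problem is to find the cases of equality, such as a line in
$\PP^n$ or the curve $\PP^1\times\{p\}$ in $\PP^1\times\PP^{n-1}$.
We call a $\CC^*$-action on $X$ \emph{simple} if its fixed locus has
exactly two connected components and the action is free on their
complement.

\begin{theorem}\label{theorem:A}
Let $X$ be a K\"ahler--Einstein Fano manifold and let $Z$ be a
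nonempty proper closed subscheme. Then $X$ is not slope stable with
respect to $Z$ if and only if $Z$ is a fixed component of a simple
$\CC^*$-action on $X$. In particular, such a subscheme is smooth and
connected.
\end{theorem}

\begin{theorem}\label{theorem:B}
Let $X$ be a K\"ahler--Einstein Fano manifold of dimension $n$ and
let $Z$ be a nonempty closed subscheme with $\dim Z<n/2$. The
following are equivalent.
\begin{enumerate}
\item $X$ is not slope stable with respect to $Z$.
\item There are a projective space bundle $X\to S$ and a subvariety
$W\subset X$ such that $Z$ and $W$ are disjoint linear subbundles
which together span every fiber.
\end{enumerate}
In particular, if $X$ has Picard number $1$, then it is slope stable
with respect to $Z$ unless $X\cong\PP^n$ and $Z$ is a linear
subspace.
\end{theorem}

Here bundles are locally trivial in the analytic topology, and $S$
may be a point. The bound $n/2$ is sharp (Example~\ref{e.half}).

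The next theorem does not assume a metric. A \emph{line} on a Fano
manifold of Picard number $1$ is a rational curve of degree $1$ with
respect to the ample generator of the Picard group.

\begin{theorem}\label{theorem:C}
Let $X$ be a Fano manifold of Picard number $1$ and dimension $n$,
and let $Z$ be a smooth subvariety of dimension $d$ with
$d(d+1)<n$. Assume one of the following.
\begin{enumerate}
\item $X$ is K-semistable.
\item $X$ is covered by lines and $b_{2i}(X)=1$ for $0\leq i\leq d$.
\item $X$ is covered by lines and the ample generator of $\Pic(X)$
is very ample.
\end{enumerate}
Then $X$ is slope stable with respect to $Z$ unless $X\cong\PP^n$
and $Z$ is a linear subspace.
\end{theorem}

Theorem~\ref{theorem:C} falls short of what we expect, namely the
same conclusion for every Fano manifold of Picard number $1$ and
every $d<n/2$. We have not been able to prove this. There are
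strictly destabilizing submanifolds with $d=(n+1)/2$
(Example~\ref{e.odd}).

Theorem~\ref{theorem:A} comes from comparing the slope with a volume
integral, in the manner of Fujita \cite{F18}, and from a theorem of
Blum and Xu \cite{BX}. Manifolds with a simple action are studied
under the name of drums in \cite{ORSW}, where they are related to
manifolds with two projective bundle structures. For
Theorem~\ref{theorem:B} we apply to these structures a Chern class
argument which goes back to Tango \cite{Ta}; compare the results of
\cite{Sa} and \cite{NO} on large linear subspaces. The proof of
Theorem~\ref{theorem:C} rests on a divisibility between two Segre
numbers of $Z$, and uses conic-connectedness (\cite{HK}, \cite{IR})
and Barth's theorem.

All varieties are defined over the complex numbers.

\section{Slope stability and $\CC^*$-actions}
In this section we recall the definitions and prove
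Theorems~\ref{theorem:A} and~\ref{theorem:B}.

Let $X$ be a Fano manifold of dimension $n$ and put $L=-K_X$. Let
$Z$ be a nonempty proper closed subscheme with ideal sheaf
$\mathcal I$. Let $\hat X\to X$ be the blowup along $Z$, and let $E$
be the Cartier divisor defined by $\mathcal I\cdot\OO_{\hat X}$. We
denote a divisor and its pullbacks by the same letter. The Seshadri
constant of $Z$ is
$$\epsilon=\epsilon(Z)=\max\{x\mid L-xE\text{ is nef}\},$$
and $L-xE$ is ample for $0<x<\epsilon$. Write
$$\chi(\hat X,k(L-xE))=a_0(x)k^n+a_1(x)k^{n-1}+O(k^{n-2}).$$
Let $a_0,a_1$ be the corresponding coefficients of $\chi(X,kL)$, and
put $\tilde a_i(x)=a_i-a_i(x)$. The slope of $X$ is
$\mu(X)=a_1/a_0=n/2$, and the quotient slope of $Z$ is
$$\mu_\lambda(\OO_Z)=
\frac{\int_0^\lambda\bigl(\tilde a_1(x)+\frac12\tilde a_0'(x)\bigr)dx}
{\int_0^\lambda\tilde a_0(x)\,dx},\qquad 0<\lambda\leq\epsilon.$$
Its denominator is positive.

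\begin{definition}
The manifold $X$ is \emph{slope stable} with respect to $Z$ if
$\mu_\lambda(\OO_Z)>\mu(X)$ for all $\lambda\in(0,\epsilon]$.
Otherwise $Z$ \emph{destabilizes} $X$. It does so \emph{strictly} if
$\mu_\lambda(\OO_Z)<\mu(X)$ for some $\lambda\in(0,\epsilon]$.
\end{definition}

As in \cite{HKLP}, the value $\lambda=\epsilon$ is always included.

Let $Y$ be the normalization of $\hat X$. On $Y$ we write
$E=\sum b_iE_i$ with distinct prime divisors $E_i$, and
$K_Y=K_X+\sum(A_i-1)E_i$. Thus $A_i$ is the log discrepancy of
$E_i$. For smooth $Z$ the following computation appears in the proof
of \cite[Lemma 2.10]{HKLP} and in \cite[Proposition 3.2]{F13}.

\begin{lemma}\label{l.slope}
If $Z$ destabilizes $X$, then for some $\lambda\in(0,\epsilon]$
\begin{equation}\label{eq.slope}
\int_0^\lambda\sum_i(A_i+b_i-1-xb_i)\,E_i\cdot(L-xE)^{n-1}dx\leq0.
\end{equation}
A smooth subvariety $Z$ of codimension $r$ destabilizes (resp.\
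strictly destabilizes) $X$ if and only if
$$\xi(Z):=n\int_0^\epsilon(r-x)\,E\cdot(L-xE)^{n-1}dx\leq0
\quad(\text{resp.}<0),$$
and in that case $\epsilon>r$.
\end{lemma}
\begin{proof}
The difference $\mu_\lambda(\OO_Z)-\mu(X)$ has the sign of the
integral over $[0,\lambda]$ of
$$\tfrac n2a_0(x)-a_1(x)-\tfrac12a_0'(x).$$
We have $a_0(x)=(L-xE)^n/n!$. The sheaf $\OO_Y/\OO_{\hat X}$ has
support of dimension at most $n-1$. Hence Riemann--Roch on the
normal variety $Y$ gives
$$a_1(x)\leq-\frac{K_Y\cdot(L-xE)^{n-1}}{2(n-1)!}
\qquad(0<x<\epsilon).$$
So the integrand is at least
$$\frac1{2(n-1)!}\bigl(K_Y-K_X+(1-x)E\bigr)\cdot(L-xE)^{n-1},$$
which proves \eqref{eq.slope}. If $Z$ is smooth, then equality holds
and $K_Y-K_X=(r-1)E$. The integrand is then positive for $x<r$ and
negative for $x>r$, and the second statement follows.
\end{proof}

For a prime divisor $F$ over $X$ with log discrepancy $A(F)$, put
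$$\beta(F)=A(F)\,L^n-\int_0^\infty\vol(L-xF)\,dx.$$

\begin{remark}\label{r.facts}
We use the following known facts.
\begin{itemize}
\item[(i)] If $X$ is K-semistable, then $\beta(F)\geq0$ for all $F$
(\cite{F19}, \cite{Li}). If moreover $\ord_F$ is the valuation
defined by a $\CC^*$-action on $X$, then $\beta(F)$ is a multiple of
the Futaki invariant of the action, and hence vanishes.
\item[(ii)] If $X$ is K-semistable and $\beta(F)=0$, then the
filtration of $\bigoplus_mH^0(X,mL)$ by $\ord_F$ defines a special
test configuration with Futaki invariant zero
\cite[Theorem 4.1]{BX}. If $X$ is K\"ahler--Einstein, this is a
product configuration \cite{Be}. In other words, there is a
$\CC^*$-action on $(X,L)$ such that, for $m$ sufficiently divisible,
$\ord_F(s)$ is the lowest weight occurring in $s\in H^0(X,mL)$.
\end{itemize}
\end{remark}

\begin{proposition}\label{p.ss}
Suppose that $X$ is K-semistable and that $Z$ destabilizes $X$. Then
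$E$ is a reduced and irreducible divisor on $Y$, $\beta(E)=0$, and
$L-\epsilon E$ is not big.
\end{proposition}
\begin{proof}
Put $t=\min_iA_i/b_i$, say $t=A_1/b_1$, and put $V(x)=\vol(L-xE)$.
The function $V$ is continuous and nonincreasing, and
$-V'(x)=nE\cdot(L-xE)^{n-1}$ on $(0,\epsilon)$. Take $\lambda$ as in
Lemma~\ref{l.slope}. Since $A_i+b_i-1\geq tb_i$ and
$E_i\cdot(L-xE)^{n-1}>0$, we get
\begin{equation}\label{eq.first}
\int_0^\lambda(t-x)(-dV)\leq0,
\end{equation}
and the inequality is strict if some $b_i>1$. In particular
$\lambda>t$. Therefore
\begin{equation}\label{eq.second}
\int_\lambda^\infty(t-x)(-dV)\leq(t-\lambda)V(\lambda)\leq0.
\end{equation}
On the other hand $V(x)\leq\vol(L-xb_1E_1)$. So the sum of the two
integrals is
$$tL^n-\int_0^\infty V(x)\,dx\geq\frac{\beta(E_1)}{b_1}\geq0.$$
Thus equality holds everywhere. This means that all $b_i$ are $1$,
that $V(\lambda)=0$, that $\beta(E_1)=0$, and that
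$V(x)=\vol(L-xE_1)$ for all $x\geq 0$. From $V(\lambda)=0$ we see
that $\lambda=\epsilon$ and that $L-\epsilon E$ is not big.

Suppose that $E$ has a second component $E_2$. Fix
$x\in(0,\epsilon)$, and let $E_2'$ be the proper transform of $E_2$
on a resolution of $Y$. For $0<u<x$ we have
$$\vol(L-xE_1)\geq\vol(L-xE+uE_2').$$
By \cite[Theorem A]{BFJ} the right hand side has derivative
$nE_2\cdot(L-xE)^{n-1}>0$ at $u=0$. Hence $\vol(L-xE_1)>V(x)$, a
contradiction.
\end{proof}

We next recall the structure of a simple action (cf.\ \cite{ORSW}).

\begin{lemma}\label{l.drum}
Let $Z$ and $W$ be the fixed components of a simple $\CC^*$-action
on $X$, of codimensions $r$ and $l$.
\begin{enumerate}
\item $X\setminus W\cong N_{Z/X}$ and $X\setminus Z\cong N_{W/X}$.
The divisor $E$ has two projective bundle structures $p:E\to Z$ and
$q:E\to W$, with fibers $\PP^{r-1}$ and $\PP^{l-1}$.
\item $\epsilon=r+l$, and $L-\epsilon E$ is the pullback of an ample
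divisor on $W$ under a $\PP^l$-bundle $Y\to W$ which extends $q$.
\end{enumerate}
\end{lemma}
\begin{proof}
The two components are the source and the sink of the action. Since
the action is free elsewhere, the normal weights are all $1$ along
one of them and all $-1$ along the other. The first two isomorphisms
follow from the theorem of Bia\l ynicki-Birula \cite{BB}. The
quotient $(X\setminus(Z\cup W))/\CC^*$ is therefore the bundle of
lines of both normal bundles, which proves (1).

The blowup $Y$ is obtained from $N_{W/X}$ by adding $E$ as the
hyperplane at infinity in each fiber. So $Y\to W$ is a
$\PP^l$-bundle, and $L=-K_Y+(r-1)E$ has degree $r+l$ on a line in a
fiber. Hence $L-(r+l)E$ is the pullback of a divisor on $W$.
Restricting to the zero section, which is disjoint from $E$, we see
that this divisor is $L|_W$. Thus $L-(r+l)E$ is nef and not ample.
\end{proof}

\begin{proof}[Proof of Theorem~{\rm\ref{theorem:A}}]
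Let $Z$ be a fixed component of a simple action. By
Lemma~\ref{l.drum}, $\vol(L-\epsilon E)=0$, so integration by parts
gives $\xi(Z)=\beta(E)$. This is zero by Remark~\ref{r.facts}~(i),
and $Z$ destabilizes $X$.

Conversely, suppose that $Z$ destabilizes $X$. By
Proposition~\ref{p.ss} and Remark~\ref{r.facts}~(ii), the valuation
$\ord_E$ is defined by a $\CC^*$-action. Its center $Z_0$ is the
source of the action, that is, the fixed component on which $L$ has
weight $0$. It is smooth. Let $\mathcal J$ be its ideal sheaf, and
let $\mathfrak a_k$ be the ideal sheaf of functions with
$\ord_E\geq k$. Then $\mathfrak a_1=\mathcal J$. Since $E$ is
reduced and irreducible, $\mathfrak a_k$ is the integral closure of
$\mathcal I^k$.

Thus $\mathcal I$ is a reduction of $\mathcal J$. At a point of
$Z_0$ with maximal ideal $\mathfrak m$, the ring
$\bigoplus_k\mathcal J^k/\mathfrak m\mathcal J^k$ is a polynomial
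ring, and it is finite over the subring generated by the image of
$\mathcal I$ in degree one. Hence this image is all of
$\mathcal J/\mathfrak m\mathcal J$, and $\mathcal I=\mathcal J$ by
Nakayama's lemma. So $Z=Z_0$. Moreover
$\mathfrak a_2=\mathcal J^2$, so all normal weights along $Z$ are
equal to $1$.

Let $r$ be the codimension of $Z$. By Lemma~\ref{l.slope},
$\epsilon>r$, so $-K_Y=L-(r-1)E$ is ample. Hence $\epsilon$ is
rational and $L-\epsilon E$ is semiample. As this divisor is not
big, no nonzero section of $mL$ vanishes to order greater than
$m\epsilon$ along $Z$. Therefore $H^0(Y,m(L-\epsilon E))$ is the
subspace of weight $m\epsilon$ in $H^0(X,mL)$. For $m$ sufficiently
divisible it has no common zero outside $Z$. It follows that $L$ has
weight $\epsilon$ at every fixed point outside $Z$.

The weight of $L$ increases strictly from the initial point to the
end point of a nontrivial orbit. So every nontrivial orbit starts on
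$Z$. Every fixed component other than $Z$ is therefore a sink, and
there is only one sink. Since the normal weights along $Z$ are $1$,
all nontrivial orbits are free. The action is simple.
\end{proof}

The next proposition does not use a metric.

\begin{proposition}\label{p.bundle}
Let $Z$ and $W$ be the fixed components of a simple $\CC^*$-action
on a Fano manifold $X$, of codimensions $r$ and $l$. If
$d=\dim Z<r$, then there is a $\PP^{r+l-1}$-bundle $X\to S$ in which
$Z$ and $W$ are disjoint linear subbundles with fibers $\PP^{l-1}$
and $\PP^{r-1}$.
\end{proposition}
\begin{proof}
If $l=1$, then $X$ is its own blowup along $W$. By
Lemma~\ref{l.drum} with $Z$ and $W$ exchanged, it is a
$\PP^r$-bundle over $S=Z$ of the required form. So assume $l\geq2$.

Put $H=L/\epsilon$ and $M=H-E$. On $E$ these are the pullbacks of
ample $\mathbb Q$-divisors on $Z$ and on $W$ respectively. The class
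$M$ has degree $1$ on a line in a fiber of $p$, and $H$ has degree
$1$ on a line in a fiber of $q$. In particular the fibers of $q$ map
finitely to $Z$, and $l-1\leq d$.

\emph{Step 1.} Fix a fiber $P\cong\PP^{r-1}$ of $p$, and consider
the $\PP^{l-1}$-bundle
$$\pi:\Lambda=P\times_WE\longrightarrow P.$$
We claim that $\Lambda\cong P\times\PP^{l-1}$, with $H$ the
hyperplane class of the second factor. Here $H$ is pulled back by
the projection $\Lambda\to E$.

On $\Lambda$ we have $H\equiv E+\pi^*\OO_P(1)$. Hence $\Lambda$ is
the bundle of rank one quotients of a vector bundle $\mathcal G$ of
rank $l$ whose tautological class is $H$. The bundle $\mathcal G$ is
nef. The diagonal section of $\pi$ is contracted to a point of $Z$,
so it defines a surjection $\mathcal G\to\OO_P$. Therefore the Chern
polynomial $c(t)$ of $\mathcal G$ has degree at most $l-1$.

Define integers $\sigma_i$ by
$\pi_*(H^{l-1+i})=\sigma_i\,c_1(\OO_P(1))^i$ for $0\leq i<r$, and
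put $\sigma(t)=\sum\sigma_it^i$. Since $H^{d+1}=0$, the degree of
$\sigma(t)$ is at most $d-l+1$. We have
$$\sigma(t)\,c(-t)\equiv1\pmod{t^r},$$
and the left hand side has degree at most $d<r$. So it is equal to
$1$, and $c(t)=1$. The nef bundle $\mathcal G$ has $c_1=0$. It is
therefore trivial on every line, and hence trivial
\cite[Theorem I.3.2.1]{OSS}. This proves the claim.

\emph{Step 2.} Under the map $P\times\PP^{l-1}=\Lambda\to E$, each
$\{v\}\times\PP^{l-1}$ goes isomorphically onto a fiber of $q$. On
each $P\times\{u\}$ the class $H$ is trivial and $M$ is the
hyperplane class. So $P\times\{u\}$ goes isomorphically onto a fiber
of $p$. In particular, $T_{E/Z}$ is trivial on every fiber $Q$ of
$q$ which meets $P$. As $P$ is arbitrary, this holds for every fiber
$Q$.

The map $T_{E/Z}|_Q\to N_{Q/E}$ is a map of trivial bundles, so it
is constant. A nonzero element of its kernel would be a nowhere
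vanishing vector field on $Q\cong\PP^{l-1}$, which does not exist.
Hence
$$\mathcal D=T_{E/Z}\oplus T_{E/W}$$
is a subbundle of $T_E$, and each map $\Lambda\to E$ is an immersion
with tangent spaces $\mathcal D$. So $\mathcal D$ is integrable, and
each leaf has $\PP^{r-1}\times\PP^{l-1}$ as an \'etale cover. This
cover has degree one, because
$\chi(\OO_{\PP^{r-1}\times\PP^{l-1}})=1$. By Reeb stability (see
\cite[Corollary 2.11]{Ho}), the leaves are the fibers of a smooth
morphism $E\to S$.

\emph{Step 3.} This morphism factors through $p$ and through $q$. We
obtain smooth morphisms $Z\to S$ and $W\to S$ with fibers
$\PP^{l-1}$ and $\PP^{r-1}$, and $E\cong Z\times_SW$. The maps
$N_{Z/X}\to S$ and $N_{W/X}\to S$ glue to a morphism $X\to S$.

Over a small ball $U\subset S$ we have
$E=U\times\PP^{l-1}\times\PP^{r-1}$ and $\OO_E(E)=\OO(1,-1)$. So
over $U$ the manifold $X$ is glued from
$U\times\OO_{\PP^{l-1}}(1)^{\oplus r}$ and
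$U\times\OO_{\PP^{r-1}}(1)^{\oplus l}$ along the $\CC^*$-bundle
associated with $\OO(1,-1)$. This is the description of
$U\times\PP^{r+l-1}$ by the projections from two complementary
linear subspaces.
\end{proof}

\begin{proof}[Proof of Theorem~{\rm\ref{theorem:B}}]
Theorem~\ref{theorem:A} and Proposition~\ref{p.bundle} show that (1)
implies (2). Given (2), in each fiber we multiply the coordinates
which vanish on $Z$ by a scalar and fix those which vanish on $W$.
This is independent of the local trivialization. It defines a simple
action with fixed components $Z$ and $W$, and (1) follows from
Theorem~\ref{theorem:A}. If $X$ has Picard number $1$, then $S$ is a
point.
\end{proof}

\begin{example}\label{e.half}
Let $m\geq2$. On the quadric $\sum_{i=0}^mx_iy_i=0$, scaling the
$x_i$ is a simple action whose fixed components are two copies of
$\PP^m$. On the Grassmannian $\mathrm{Gr}(2,m+2)$, scaling one
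coordinate is a simple action with fixed components $\PP^m$ and
$\mathrm{Gr}(2,m+1)$. Both manifolds are K\"ahler--Einstein, of
dimension $2m$ and Picard number $1$. By Theorem~\ref{theorem:A}
they are destabilized by $\PP^m$. So Theorem~\ref{theorem:B} fails
for $\dim Z=n/2$.
\end{example}

\section{Slopes of submanifolds in a Fano manifold of Picard number one}

Throughout this section $X$ is a Fano manifold of Picard number $1$
and dimension $n$, and $Z$ is a smooth subvariety of dimension $d$
and codimension $r\geq2$. We keep the notation $Y$, $E$, $L$,
$\epsilon$, and put
$$H=L/\epsilon,\qquad M=H-E,\qquad l=\epsilon-r,\qquad
c=n+1-\epsilon.$$
Thus $l+c=d+1$. The classes $H$ and $M$ are nef, so the numbers
$$s_j=H^{d-j}\cdot M^{r-1+j}\cdot E\qquad(0\leq j\leq d)$$
are nonnegative, and $s_0=H^d\cdot Z>0$. They are the Segre numbers
of the conormal bundle of $Z$ twisted by $H$.

\begin{lemma}\label{l.segre}
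We have
$$\xi(Z)=\frac{\epsilon^n}{n+1}\sum_{j=0}^d(rc-\epsilon j)\,s_j.$$
\end{lemma}
\begin{proof}
Since $L-xE=(\epsilon-x)H+xM$ and $H^{d+1}\cdot E=0$,
$$E\cdot(L-xE)^{n-1}=\sum_{j=0}^ds_j\,g_j(x),\qquad
g_j(x)=\binom{n-1}{d-j}(\epsilon-x)^{d-j}x^{r-1+j}.$$
The beta integral gives
$$\int_0^\epsilon g_j\,dx=\frac{\epsilon^n}n,\qquad
\int_0^\epsilon xg_j\,dx=\frac{\epsilon^{n+1}(r+j)}{n(n+1)}.$$
It remains to note that $r(n+1)-\epsilon(r+j)=rc-\epsilon j$.
\end{proof}

\begin{lemma}\label{l.sesh}
If $X$ has a covering family of rational curves of $L$-degree $k$,
then $\epsilon\leq k$. In particular $\epsilon\leq n$ unless
$X\cong\PP^n$.
\end{lemma}
\begin{proof}
Since the Picard number is $1$, two general points are joined by a
chain of members of the family \cite[IV.4.14]{Ko}. By
specialization, a point of $Z$ and a point outside $Z$ are joined by
a connected curve whose components have degree at most $k$. One of
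these components meets $Z$ and is not contained in it. Its proper
transform has $E$-degree at least $1$, so $\epsilon\leq k$. If
$X\not\cong\PP^n$, there is a covering family with $k\leq n$ by
\cite[Corollary 0.4]{CMS}.
\end{proof}

Suppose that $\epsilon>r$. Then $Y$ is a Fano manifold of Picard
number $2$, and $M$ defines the contraction
$$\varphi:Y\longrightarrow W$$
of its second extremal ray $R$. We have $E\cdot R>0$ and
\begin{equation}\label{eq.K}
-K_Y=\epsilon M+(l+1)E.
\end{equation}

\begin{lemma}\label{l.div}
Suppose that $r<\epsilon\leq n$ and that $M$ is not big. Then one of
the following holds.
\begin{enumerate}
\item[(i)] $s_j=0$ for all $j>c-1$.
\item[(ii)] $c$ is an integer, $s_j=0$ for all $j>c$, and $s_{c-1}$
is a positive integer multiple of $s_c$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $F$ be a general fiber of $\varphi$ and let $f=\dim F>0$. As $M$
is pulled back from $W$, we have $s_j=0$ when $r-1+j>n-f$, that is,
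when $j>d+1-f$. If $f\geq l+1$, this gives (i).

Assume $f<l+1$. By \eqref{eq.K}, $F$ is a Fano manifold with
$-K_F\equiv(l+1)E|_F$. It contains a rational curve $C$ with
$(l+1)E\cdot C\leq f+1<l+2$. Hence $E\cdot C=1$, the number $l$ is
an integer, and $f=l$. By the theorem of Kobayashi and Ochiai
\cite{KO}, $(F,E|_F)\cong(\PP^l,\OO(1))$. In particular $c$ is an
integer with $1\leq c\leq d$, and $s_j=0$ for $j>c$.

Let $\Theta$ be the ample generator of $\Pic(W)$. We claim that
every Weil divisor $D$ on $W$ is linearly equivalent to an integer
multiple of $\Theta$. Pull $D$ back over the smooth locus $W^o$ and
take the closure in $Y$. The resulting divisor is disjoint from a
general fiber, so it has degree $0$ on $R$. By the contraction
theorem it is linearly equivalent to $\varphi^*(a\Theta)$ for some
integer $a$. Since $\varphi_*\OO_Y=\OO_W$, we get $D\sim a\Theta$ on
$W^o$, and hence on the normal variety $W$.

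Write $\varphi^*\Theta\equiv kM$. The number $k$ is the degree of
$\varphi^*\Theta$ on a line in a fiber of $E\to Z$, so it is a
positive integer. Put $w=\dim W=r-1+c$. Using $H=M+E$ and
$M^{w+1}=0$, we find
$$s_c=E^l\cdot M^w=\frac{\Theta^w}{k^w},\qquad
s_{c-1}=E^{l+1}\cdot M^{w-1}+l\,s_c.$$
By the claim, $\varphi_*(E^{l+1})\sim a\Theta$ with $a\in\mathbb Z$.
Hence $E^{l+1}\cdot M^{w-1}=ak\,s_c$ and $s_{c-1}=(ak+l)s_c$.
Finally, the Khovanskii--Teissier inequality on $E$
\cite[\S1.6.A]{La} gives $s_{c-1}^c\geq s_0s_c^{c-1}>0$. So the
integer $ak+l$ is positive.
\end{proof}

\begin{proposition}\label{p.fiber}
Suppose that $X\not\cong\PP^n$, that $r\geq(d+1)^2/2$, and that
$L-\epsilon E$ is not big. Then $X$ is slope stable with respect to
$Z$.
\end{proposition}
\begin{proof}
By Lemmas~\ref{l.slope} and~\ref{l.sesh} we may assume
$r<\epsilon\leq n$. Since $l+c=d+1$,
$$2lc\leq\frac{(d+1)^2}2\leq r<\epsilon.$$
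For $j\leq c-1$ the coefficient in Lemma~\ref{l.segre} satisfies
$$rc-\epsilon j\geq\epsilon-lc>0.$$
So $\xi(Z)>0$ in case (i) of Lemma~\ref{l.div}. In case (ii) the
only negative term is the one with $j=c$, whose coefficient is
$-lc$. Therefore
$$\sum_j(rc-\epsilon j)s_j\geq(\epsilon-lc)s_{c-1}-lc\,s_c
\geq(\epsilon-2lc)s_c>0.\qedhere$$
\end{proof}

It remains to show that $\varphi$ is not birational. Let $\OO_X(1)$
be the ample generator of $\Pic(X)$, and let $\iota$ be the Fano
index, so that $L=\OO_X(\iota)$. The next lemma combines known
results. Its argument is taken from \cite{IR}, and it is used for
$b_4$ in \cite{LT}.

\begin{lemma}\label{l.barth}
If $\OO_X(1)$ is very ample and $\iota>2n/3$, then
$b_i(X)=b_i(\PP^n)$ for $i<2\iota-n$.
\end{lemma}
\begin{proof}
Embed $X$ by $\OO_X(1)$. We may assume that $X$ is not a linear
space. Since $\iota>2n/3$, two general points $x,y\in X$ lie on a
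smooth conic contained in $X$ (\cite[Theorem 3.14]{HK}, \cite{IR}).
Its deformations through $x$ and $y$ form a family of dimension at
least $2\iota-n-1$. Only finitely many of them pass through a given
third point. Otherwise $X$ would contain a plane through $x$ and
$y$, and hence the line $\langle x,y\rangle$. So these conics sweep
out a locus of dimension at least $2\iota-n$.

A general point $z\in\langle x,y\rangle$ lies in the plane of each
of the conics. Hence the secant lines of $X$ through $z$ form a
family of dimension at least $2\iota-n$. The secant variety of $X$
therefore has dimension at most $N=3n+1-2\iota$, and $X$ embeds in
$\PP^N$. Barth's theorem \cite[Theorem 3.2.1]{La} gives the
assertion for $i\leq2n-N=2\iota-n-1$.
\end{proof}

\begin{proposition}\label{p.notbig}
Suppose that $X\not\cong\PP^n$, that $d(d+1)<n$ and $\epsilon>r$,
and that $X$ satisfies {\rm(2)} or {\rm(3)} of
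Theorem~{\rm\ref{theorem:C}}. Then $\epsilon=\iota$, and
$L-\epsilon E$ is not big.
\end{proposition}
\begin{proof}
By Lemma~\ref{l.sesh} and \cite{KO}, $r<\epsilon\leq\iota\leq n$.

Let $F$ be a positive dimensional component of a fiber of $\varphi$.
Since $E\cdot R>0$, the intersection $F\cap E$ is nonempty of
dimension at least $\dim F-1$. It maps finitely to $Z$, because the
curves contracted by $Y\to X$ do not belong to $R$. Hence
$\dim F\leq d+1$. By the Ionescu--Wi\'sniewski inequality
\cite[Theorem 1.1]{Wi}, the ray $R$ contains a rational curve $C$
with $-K_Y\cdot C\leq d+2$.

Put $e=E\cdot C$ and $m=\OO_X(1)\cdot C$. By \eqref{eq.K},
$(l+1)e\leq d+2$ with $l>0$, so $e\leq d+1$. Since $M\cdot C=0$, we
have $\epsilon=\iota m/e$. If $\epsilon<\iota$, then $m\leq e-1$ and
$$\epsilon\leq n\Bigl(1-\frac1{d+1}\Bigr)<n-d=r,$$
a contradiction. So $\epsilon=\iota$, and $c=n+1-\iota$ is an
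integer with $1\leq c\leq d$.

We have $b_{2c}(X)=1$. Under (2) this is assumed. Under (3), note
that
$$n\geq d^2+d+1\geq4d-1\geq4c-1.$$
This gives $\iota>2n/3$ and $2c<2\iota-n$, so Lemma~\ref{l.barth}
applies.

The lines through a general point $x\in X$ form a proper family of
dimension $\iota-2$, and by bend and break only finitely many pass
through a second point. So they sweep out a closed subset $C_x$ of
pure codimension $c$. As $b_{2c}(X)=1$, the class of $C_x$ is a
positive multiple of $H^c$. Therefore $C_x\cdot Z\cdot H^{d-c}>0$,
and some line through $x$ meets $Z$. The nef class $M=H-E$ has
degree $0$ on its proper transform. Thus $\varphi$ contracts a curve
through a general point of $Y$, and $M$ is not big.
\end{proof}

\begin{proof}[Proof of Theorem~{\rm\ref{theorem:C}}]
We may assume $n\geq2$. The hypothesis gives
$r\geq d^2+1\geq(d+1)^2/2$, and also $r>d$ and $r\geq2$. Suppose
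that $Z$ destabilizes $X$. Then $\epsilon>r$ by Lemma~\ref{l.slope}.

Suppose that $X\not\cong\PP^n$. Then $L-\epsilon E$ is not big, by
Proposition~\ref{p.ss} in case (1) and by Proposition~\ref{p.notbig}
in cases (2) and (3). This contradicts Proposition~\ref{p.fiber}. So
$X\cong\PP^n$. If $Z$ were not linear, a secant line not contained
in $Z$ would give $\epsilon\leq(n+1)/2\leq r$.
\end{proof}

\begin{example}\label{e.odd}
Let $m\geq2$ and $G=\mathrm{Gr}(2,2m+1)$. Take a skew form on
$\CC^{2m+1}$ whose kernel is a line $K$. The isotropic planes form a
smooth hyperplane section $X\subset G$ of dimension $n=4m-3$, index
$2m$ and Picard number $1$. The planes containing $K$ form a
subvariety $Z\cong\PP^{2m-1}$ of $X$, of dimension $(n+1)/2$. We
claim that $Z$ strictly destabilizes $X$.

In $G$, the subvariety $Z$ is a fixed component of the simple action
of Example~\ref{e.half}. It has codimension $2m-1$ and Seshadri
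constant $2m+1$, and $c=2m-2$. Since $\xi(Z)=0$ on $G$,
Lemma~\ref{l.segre} gives
$$\sum_jjs_j=\frac{2m-1}{2m+1}\,c\sum_js_j.$$
The blowup of $X$ along $Z$ is a divisor of class $M$ on the blowup
of $G$. The restriction of $M$ to it is nef, so by
Lemma~\ref{l.sesh} the Seshadri constant of $Z$ in $X$ is $2m$. The
numbers $c$ and $s_j$ are unchanged, and $r=2m-2$. Hence on $X$
$$\sum_j(rc-\epsilon j)s_j=-\frac{2c}{2m+1}\sum_js_j<0.$$
For $m=2$ this is the quintic del Pezzo fivefold, which was shown to
be K-unstable in \cite{F17}.
\end{example}

\begin{remark}
For higher Picard number, no lower bound on $n$ in terms of $d$
forces slope semistability. The blowup of $\PP^n$ along a linear
subspace of codimension two is strictly destabilized by a curve for
every $n\geq3$ \cite{F11}.
\end{remark}

\end{document}
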